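\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The cones of a Bochner--flat K\"{a}hler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} We prove that a pseudo-K\"{a}hler manifold of complex dimension at least two is Bochner-flat if and only if every non-null tangent vector is the radial vector of a generalised K\"{a}hler cone, which is then unique. We determine all these cones. In the positive definite case, every point is the vertex of a cone over the whole CR sphere, and the restricted cones studied by L.~David cover exactly the points which are not isolated critical points of the scalar curvature. We also decide when a complete Bochner-flat K\"{a}hler manifold is globally a cone with a given vertex.

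\section{Introduction}

A K\"{a}hler metric is Bochner-flat if its curvature has no totally trace-free component. In complex dimension two these are the self-dual K\"{a}hler metrics. Webster \cite{web} related them to spherical CR manifolds, and Bryant \cite{bryant} classified them locally and found the complete ones. Their description as quotients of a CR hyperquadric was developed in \cite{dg} and, for all signatures, in \cite{cs}. Normal forms at generic points, in all signatures, are given in \cite{br}. Recently Kol\'{a}\v{r}, Schmalz and Sykes \cite{kss}, building on \cite{eks}, obtained an implicit formula for the normalised potential at an arbitrary point.

In \cite{david}, David discovered a second link with CR geometry. A family $\{T_r\}$ of Sasaki Reeb vector fields on one CR manifold $N$ determines a complex structure on $N\times\mathcal J$, where $\mathcal J$ is the range of $r$. The metric with K\"{a}hler potential $r^2$ is called a generalised K\"{a}hler cone. The cone is called restricted if the length of $\partial/\partial r$ is constant along the Reeb orbits. Theorem 1 of \cite{david} states that Bochner-flat K\"{a}hler manifolds of complex dimension at least three are locally isomorphic to restricted cones. Its proof compares algebraic invariants and does not say which points are covered. It leaves aside surfaces, indefinite metrics and the cones which are not restricted.

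We settle these questions, and show that the theorem has a converse once the restriction is dropped. A {\it cone structure} at a point $p$ is the germ at $p$ of an isomorphism with an open subset of a generalised K\"{a}hler cone, restricted or not. Two cone structures are identified if their functions $r^2$ differ by a constant. The {\it radial vector} of a cone structure is the value of $\frac12\mathrm{grad}(r^2)$ at $p$; it is never null. We call $p$ a {\it vertex} if some K\"{a}hler potential has a non-degenerate critical point at $p$ and defines a cone structure at every nearby point where its gradient is non-null. Our main result is the following.

\begin{thm}\label{main}
Let $M$ be a pseudo-K\"{a}hler manifold of complex dimension $n\geq2$ and of any signature, and let $p\in M$. A cone structure at $p$ is determined by its radial vector. Moreover, the following are equivalent:
\begin{enumerate}
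\item[(a)] $M$ is Bochner-flat in a neighbourhood of $p$;
\item[(b)] every non-null vector of $T_pM$ is the radial vector of a cone structure at $p$;
\item[(c)] no non-zero complex homogeneous quartic polynomial on $T_pM$ vanishes on the radial vectors of all the cone structures at $p$;
\item[(d)] every point of a neighbourhood of $p$ is a vertex.
\end{enumerate}
\end{thm}

For positive definite metrics we obtain the exact form of David's theorem, in every dimension $n\geq2$, together with a global statement.

\begin{thm}\label{second}
Let $M$ be a positive definite Bochner-flat K\"{a}hler manifold of complex dimension $n\geq2$, and let $p\in M$.
\begin{enumerate}
\item A punctured neighbourhood of $p$ is a generalised K\"{a}hler cone $S^{2n-1}\times(0,r_0)$ over the whole standard CR sphere, with $r^2$ equal to Calabi's diastasis at $p$. This cone is restricted if and only if $p$ is a critical point of the scalar curvature.
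\item There is a restricted cone structure at $p$ if and only if $p$ is not an isolated critical point of the scalar curvature.
\item Let $M$ be connected and complete. The cone in $(1)$ extends to a cone $S^{2n-1}\times(0,r_1)$, $r_1\leq\infty$, which fills $M\setminus\{p\}$, if and only if $M$ is contractible and $p$ is a critical point of the scalar curvature.
\end{enumerate}
\end{thm}

Isolated critical points occur in every dimension, so restricted cones cannot cover all points. In indefinite signature they may cover no point at all (see Proposition \ref{indefinite} and the last Section).

The proof rests on the observation that the cone structures of a quotient of the hyperquadric correspond to the hyperplanes of the ambient projective space. The potentials attached to these hyperplanes are defined by the implicit equation of \cite{kss}, where the hyperplane is tangent to the hyperquadric. That equation is not new. Its relation to cones, on which everything below depends, does not seem to have been noticed.

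The paper is organised as follows. Section \ref{basic} fixes the notation and states the known results which we use. In Section \ref{cones} we translate the cone condition into an equation for the potential and derive its consequences for the curvature. In Section \ref{flat} we solve this equation on Bochner-flat manifolds, prove Theorem \ref{main} and list all Bochner-flat cones. Theorem \ref{second} is proved in Section \ref{restricted}. We end with examples.\\

\textit{Key words and phrases:} Bochner-flat metrics, generalised K\"{a}hler cones, Sasaki manifolds, diastasis.

\textit{Mathematics Subject Classification:} 53C55, 53C25, 32V05.

\section{Notation and known results}\label{basic}

\subsection{The Bochner tensor}

Throughout, $(M,g,J)$ is a smooth pseudo-K\"{a}hler manifold of complex dimension $n\geq2$. We regard $TM$ as a complex vector bundle. We denote by $h$ the hermitian form, linear in its first argument, with real part $g$. Orthogonal complements are taken with respect to $h$. Let $\omega=g(J\cdot,\cdot)$ and $d^c\phi=-d\phi\circ J$. A {\it potential} is a real function $\phi$ with $\omega=\frac14dd^c\phi$, that is, $h_{\alpha\bar\beta}=\partial_\alpha\partial_{\bar\beta}\phi$. The Christoffel symbols and the curvature are given by
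$$
h_{\mu\bar\delta}\Gamma^\mu_{\alpha\gamma}=\partial_\alpha h_{\gamma\bar\delta},\qquad
R_{\alpha\bar\beta\gamma\bar\delta}=-h_{\mu\bar\delta}\,\partial_{\bar\beta}\Gamma^\mu_{\alpha\gamma}.
$$
The Bochner tensor vanishes at $x$ if and only if
\begin{equation}\label{bochner}
R(X,\bar Y,X,\bar Y)=4h(X,Y)S(X,Y),\qquad X,Y\in T_xM,
\end{equation}
for a hermitian form $S$. The scalar curvature is then a positive multiple, depending only on $n$, of $\mathrm{trace}_hS$. The next Lemma is a version of a classical criterion.

\begin{lem}\label{criterion}
Let $\Omega\subset T_xM$ be open and non-empty. If $R(X,\bar Y,X,\bar Y)=0$ whenever $Y\in\Omega$ and $h(X,Y)=0$, then the Bochner tensor vanishes at $x$.
\end{lem}

\begin{proof}
Both $R(X,\bar Y,X,\bar Y)$ and $h(X,Y)$ are holomorphic polynomials in $(X,\bar Y)$. The second is a quadratic form of rank $2n\geq4$, hence irreducible. The first vanishes on an open subset of the corresponding quadric, so it is divisible by the second. This gives (\ref{bochner}) with $S$ sesquilinear, and the symmetries of $R$ show that $S$ is hermitian.
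\end{proof}

\subsection{Quotients of the hyperquadric}

Let $W$ be a complex vector space of dimension $n+2$ with a non-degenerate indefinite hermitian form $(\cdot,\cdot)$, linear in its first argument. Let $\Sigma\subset\mathbb P(W)$ be the hyperquadric of null lines, and let $C$ be a hermitian operator of $W$. On the subset $\Sigma_C\subset\Sigma$ where $(Cw,w)>0$, the form
$$
\eta_C=\frac{\mathrm{Im}(dw,w)}{(Cw,w)}
$$
is a Sasaki contact form with Reeb flow $e^{isC}$. We write $M_C$ for a local quotient of $\Sigma_C$ by this flow, with the K\"{a}hler form induced by $\frac12d\eta_C$.

A {\it lift} of $x\in M_C$ is a null vector $w$ with $(Cw,w)=1$ whose line projects to $x$. The plane spanned by $w$ and $Cw$ has signature $(1,1)$, and
$$
(T_xM_C,h)\cong E_w:=\{w,Cw\}^\perp .
$$
Thus $M_C$ is positive definite exactly when $W$ has signature $(n+1,1)$. We use the following consequence of the theorems of Webster and Chern--Moser \cite{web}, \cite{cm}; see \cite{dg} and, for arbitrary signature, \cite[Theorem B]{cs}.

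\begin{prop}\label{model}
Every point of a Bochner-flat pseudo-K\"{a}hler manifold of complex dimension $n\geq2$ has a neighbourhood isomorphic to an open subset of some $M_C$.
\end{prop}

In Lorentzian signature the following Lemma is proved in \cite[Section 2]{david}.

\begin{lem}\label{null}
Consider a complex vector space of dimension at least three with a non-degenerate indefinite hermitian form. A hermitian form of rank at most two which vanishes on a non-empty open subset of the null cone is zero.
\end{lem}

\begin{proof}
The complexification of the real quadratic form $(w,w)$ defines an irreducible quadric, in which a non-empty open set of smooth real points is Zariski dense. The given form is therefore a multiple of $(w,w)$. Its rank forces the multiple to be zero.
\end{proof}

\subsection{The diastasis and the complete metrics}

Let $\phi(z,\bar z)$ be a real-analytic potential. Calabi's diastasis \cite{calabi} at the point $\zeta$ is the germ
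\begin{equation}\label{diastasis}
\phi(z,\bar z)+\phi(\zeta,\bar\zeta)-2\,\mathrm{Re}\,\phi(z,\bar\zeta).
\end{equation}
It is the only potential whose Taylor series at $\zeta$ has no purely holomorphic or antiholomorphic terms.

For $k=(k_1,\dots,k_n)$ with all $k_j\geq0$, the equation
\begin{equation}\label{bryanteq}
\phi=\sum_{j=1}^ne^{-k_j\phi}|z_j|^2
\end{equation}
has a unique real solution $\phi_k$ on $\mathbb C^n$. Bryant \cite[Section 4]{bryant} proved that $\phi_k$ is the potential of a complete Bochner-flat metric $g_k$. He also proved that a complete simply connected Bochner-flat K\"{a}hler manifold is isomorphic either to some $(\mathbb C^n,g_k)$ or to a product of two complex space forms of opposite holomorphic sectional curvatures, one of which may be a point. In particular, the contractible ones are the $(\mathbb C^n,g_k)$ and the complex hyperbolic spaces.

\section{Generalised K\"{a}hler cones; the equation for the potential}\label{cones}

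We recall the construction of \cite[Section 3]{david}, allowing any signature. Let $(N,H,I)$ be a CR manifold of dimension $2n-1$ with non-degenerate Levi form. Let $\{\theta_r\}$ be a family of contact forms with kernel $H$, indexed by an open interval $\mathcal J\subset\mathbb R^{>0}$, whose Reeb vector fields $T_r$ preserve $I$. On $N\times\mathcal J$ put $V=r\partial/\partial r$, let $T$ be the vector field equal to $T_r$ on $N\times\{r\}$, and define
$$
J|_H=I,\qquad JV=T,\qquad \omega=\tfrac14dd^cr^2,\qquad \omega(V,T)=r^2f .
$$
Then $J$ is integrable, and $(\omega,J)$ is pseudo-K\"{a}hler where $f\neq0$. This is the {\it generalised K\"{a}hler cone}. It is {\it restricted} if $T(f)=0$. In \cite{david} the Levi form and $f$ are positive.

For a potential $\phi$ of any pseudo-K\"{a}hler manifold we set
$$
\xi=\tfrac12\mathrm{grad}\,\phi,\qquad
Q_{\alpha\gamma}=\partial_\alpha\partial_\gamma\phi-\Gamma^\mu_{\alpha\gamma}\partial_\mu\phi ,
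$$
and we call $\xi$ the radial vector field of $\phi$. Then $\partial\phi(X)=h(X,\xi)$ and
\begin{equation}\label{hessian}
g(\nabla_X\xi,Y)=g(X,Y)+\mathrm{Re}\,Q(X,Y).
\end{equation}

\begin{defn}
A potential $\phi$ is a cone potential if $Q$ vanishes on $\xi^\perp\times\xi^\perp$ at every point where $\xi$ is non-null.
\end{defn}

\begin{lem}\label{intrinsic}
In a generalised K\"{a}hler cone, $r^2$ is a cone potential and
\begin{equation}\label{Vf}
V=\frac{r^2\xi}{g(\xi,\xi)},\qquad f=\frac{r^2}{g(\xi,\xi)}.
\end{equation}
Conversely, let $\phi>0$ be a cone potential with $\xi$ nowhere null. Suppose that the flow of $Z=\xi/(2g(\xi,\xi))$ identifies its domain with the product of a level set and an interval, as it always does locally. Then this product is a generalised K\"{a}hler cone with $r^2=\phi$.
\end{lem}

\begin{proof}
First let $\phi$ be any potential with $\xi$ non-null, and put $H=\xi^\perp=\ker d\phi\cap\ker d^c\phi$. We have $d\phi(Z)=1$, $d^c\phi(\xi)=0$ and $i_\xi dd^c\phi=2d^c\phi$. Hence $\mathcal L_Zd\phi=0$ and $\mathcal L_Zd^c\phi$ is a multiple of $d^c\phi$. So the flow of $Z$ permutes the level sets and preserves $H$. From $(\mathcal L_\xi J)X=J\nabla_X\xi-\nabla_{JX}\xi$ and (\ref{hessian}) we get
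$$
g((\mathcal L_ZJ)X,JY)=\frac{\mathrm{Re}\,Q(X,Y)}{g(\xi,\xi)},\qquad X,Y\in H.
$$
Thus the flow of $Z$ preserves $J|_H$ if and only if $\phi$ is a cone potential.

In a generalised K\"{a}hler cone, $d^cr^2$ restricts to $2r^2\theta_r$ on each level set. Hence $i_T\omega=-g(V,\cdot)$ vanishes on the level sets, and $V$ is proportional to $\xi$. As $V(r^2)=2r^2$, we obtain (\ref{Vf}). The CR structure does not depend on $r$, so $r^2$ is a cone potential.

For the converse, put $r^2=\phi$, $V=2\phi Z$ and $T=JV$. The flow of $Z$ identifies all the level sets with one CR manifold $(N,H,I)$, whose Levi form is non-degenerate because $g|_H$ is. Let $\theta_r$ be the restriction of $d^c\phi/(2r^2)$ to a level set. The field $T$ is tangent to the level set, $\theta_r(T)=1$, and $i_T\omega=-g(V,\cdot)$ vanishes on it. So $T$ restricts to the Reeb vector field of $\theta_r$. Since $J$ is integrable, $\mathcal L_TJ=J\circ\mathcal L_VJ$, and this vanishes on $H$. Hence $T$ preserves $I$.
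\end{proof}

\textbf{Convention:} By Lemma \ref{intrinsic}, the cone structures at $p$ are the germs of cone potentials with $\xi_p$ non-null, taken up to an additive constant. We identify the two notions. By (\ref{Vf}), a cone structure is restricted if and only if $g(\xi,\xi)$ is constant along $J\xi$.

\begin{prop}\label{prolong}
Let $\phi$ be a cone potential with $\xi_p$ non-null. Then, near $p$,
\begin{equation}\label{obstruction}
R(X,\bar\xi,X,\bar\xi)=0\qquad\text{for all }X\in\xi^\perp .
\end{equation}
Moreover, $\xi_p$ determines the germ of $\phi$ at $p$ up to a constant.
\end{prop}

\begin{proof}
Write $\phi_\alpha=\partial_\alpha\phi$. Since $Q$ vanishes on $\ker\partial\phi$, there is a smooth $(1,0)$-form $\psi$ with $Q_{\alpha\gamma}=\phi_\alpha\psi_\gamma+\phi_\gamma\psi_\alpha$. On the other hand, the definition of $Q$ gives
$$
\partial_{\bar\beta}Q_{\alpha\gamma}
=\partial_\alpha h_{\gamma\bar\beta}-\Gamma^\mu_{\alpha\gamma}h_{\mu\bar\beta}-(\partial_{\bar\beta}\Gamma^\mu_{\alpha\gamma})\phi_\mu
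=R_{\alpha\bar\beta\gamma\bar\delta}\,\overline{\xi^\delta}.
$$
With $P_{\alpha\bar\beta}=\nabla_{\bar\beta}\psi_\alpha$, it follows that
\begin{equation}\label{first}
R_{\alpha\bar\beta\gamma\bar\delta}\,\overline{\xi^\delta}
=h_{\alpha\bar\beta}\psi_\gamma+h_{\gamma\bar\beta}\psi_\alpha+\phi_\alpha P_{\gamma\bar\beta}+\phi_\gamma P_{\alpha\bar\beta}.
\end{equation}
Evaluating (\ref{first}) on $(X,\bar\xi,X)$, with $X\in\xi^\perp$, we obtain (\ref{obstruction}).

Let $Y\in\xi^\perp$. We evaluate (\ref{first}) on $(Y,\bar Y,Y)$ and on $(Y,\bar Y,\xi)$. We also apply $\nabla_{\bar Y}$ to the tensor identity (\ref{first}), using $\nabla_{\bar\beta}\phi_\alpha=h_{\alpha\bar\beta}$, and evaluate the result on $(Y,\bar Y,Y)$. This gives
\begin{align*}
R(Y,\bar Y,Y,\bar\xi)&=2h(Y,Y)\psi(Y),\\
R(Y,\bar Y,\xi,\bar\xi)&=h(Y,Y)\psi(\xi)+h(\xi,\xi)P(Y,\bar Y),\\
(\nabla_{\bar Y}R)(Y,\bar Y,Y,\bar\xi)+R(Y,\bar Y,Y,\bar Y)&=4h(Y,Y)P(Y,\bar Y).
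\end{align*}
The space $\xi^\perp$ is non-degenerate, of dimension $n-1\geq1$. It has an orthonormal basis depending smoothly on the pair $(x,\xi)$ near $(p,\xi_p)$. Let $Y$ run through this basis. The first equation determines $\psi$ on $\xi^\perp$, and the other two determine $\psi(\xi)$. So $Q$ is a smooth function of $(x,\xi)$ which depends only on the metric. By (\ref{hessian}), the field $\xi$ satisfies a first order ordinary differential equation along each curve through $p$. It is therefore determined near $p$ by $\xi_p$.
\end{proof}

\begin{prop}\label{converse}
Each of the conditions $(c)$ and $(d)$ of Theorem \ref{main} implies $(a)$.
\end{prop}

\begin{proof}
Assume (c). The quartic polynomials form a finite-dimensional space, so there are finitely many cone structures at $p$ whose radial vectors lie on no quartic. This is an open condition, so it also holds for their radial vectors at every point $x$ near $p$. Fix $X_1,X_2\in T_xM$, and for $Y\in T_xM$ put
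$$
X=h(X_2,Y)X_1-h(X_1,Y)X_2\in Y^\perp .
$$
Then $R(X,\bar Y,X,\bar Y)$ is the complex conjugate of a homogeneous quartic polynomial in $Y$. By (\ref{obstruction}) it vanishes on our radial vectors, so it vanishes identically. When $Y\neq0$, every $X\in Y^\perp$ is of this form: take $X_1=X$ and $h(X_2,Y)=1$. Lemma \ref{criterion} now shows that the Bochner tensor vanishes at $x$.

Next let $x$ be a vertex. Identify the nearby tangent spaces with $T_xM$ by a smooth unitary frame. The radial vector field becomes a map into $T_xM$ which sends $x$ to $0$ and is a local diffeomorphism there. Let $Y$ be non-null and $X\in Y^\perp$. For small real $s\neq0$ there is a point $x_s$ with $\xi(x_s)=sY$, and $x_s\to x$ as $s\to0$. By (\ref{obstruction}), $R(X,\bar Y,X,\bar Y)$ vanishes at $x_s$, hence at $x$. Again Lemma \ref{criterion} applies, so (d) implies (a).
\end{proof}

\begin{rem}{\rm
One vertex is not enough. Any $U(n)$-invariant potential on a ball is a cone potential, because $Q|_{\xi^\perp}$ is invariant under $U(n-1)$. The hypothesis $n\geq2$ is also needed: on a curve every potential is a cone potential, so uniqueness fails.}
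\end{rem}

\section{The cone structures of a Bochner-flat manifold}\label{flat}

In this Section $p$ is a point of $M_C$ and $w_0$ is a lift of $p$. We work in a small neighbourhood of $[w_0]$ in $\mathbb P(W)$.

\subsection{Hyperplanes and cone potentials}

Since $(Cw_0,w_0)=1$, the equation
\begin{equation}\label{K}
(e^{-KC}z,z)=0
\end{equation}
defines a real-analytic function $K$ near $[w_0]$, with zero set $\Sigma$. It satisfies
\begin{equation}\label{dK}
K(e^{bC}z)=K(z)+2\,\mathrm{Re}\,b,\qquad
\partial K(X)=\frac{(e^{-KC}X,z)}{(Ce^{-KC}z,z)}
\end{equation}
for small $b\in\mathbb C$. Each local orbit of the holomorphic flow $e^{bC}$ meets $\Sigma$ transversally, along a Reeb orbit. So the space of these orbits is $M_C$. The projection $\pi$ onto it is holomorphic, since $M_C$ takes its complex structure from the contact bundle of $\Sigma$.

By (\ref{dK}), the form $d^cK$ is invariant under the flow and takes constant values on its two real generators. Hence $dd^cK$ is the pull-back of a form on $M_C$. On $\Sigma$ we have $d^cK=2\,\mathrm{Im}\,\partial K=2\eta_C$. Therefore
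\begin{equation}\label{pullback}
\tfrac14dd^cK=\pi^*\omega .
\end{equation}

Let $\xi_0\in E_{w_0}=T_pM_C$ be arbitrary and put $u=w_0-\xi_0$. These vectors $u$ are exactly the solutions of
\begin{equation}\label{u}
(u,w_0)=0,\qquad (u,Cw_0)=1 .
\end{equation}
The hyperplane $\mathbb P(u^\perp)$ contains $[w_0]$ and is transversal there to the fibre of $\pi$. So it is a holomorphic chart of $M_C$ near $p$. By (\ref{pullback}), the restriction of $K$ to this chart is a potential of $M_C$. We denote it by $\phi_u$.

\begin{prop}\label{existence}
The function $\phi_u$ is a cone potential, and its radial vector at $p$ is $\xi_0$. More generally, let $x$ be near $p$, and put $t=\phi_u(x)$ and $u_t=e^{tC/2}u$. Then $x$ has a lift $w\in u_t^\perp$, the number $c=(Cw,u_t)$ is non-zero, and the radial vector at $x$ is
\begin{equation}\label{radial}
\xi=w-u_t/\bar c .
\end{equation}
\end{prop}

\begin{proof}
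We use affine coordinates on $\mathbb P(u^\perp)$, so that $z$ varies in an affine hyperplane of $u^\perp$. Write $\phi=\phi_u$ and $\Delta=(Ce^{-\phi C}z,z)$. Let $X$ be a constant direction and $\partial_X=X^\alpha\partial_\alpha$. By (\ref{dK}),
$$
\Delta\,\partial_X\phi=(e^{-\phi C}X,z).
$$
Apart from the factor $e^{-\phi C}$, the right hand side is antiholomorphic in $z$. Applying $\partial_X$ again, we therefore find
\begin{equation}\label{key}
\partial_X^2\phi=\kappa\,\partial_X\phi,\qquad
\kappa=-\Delta^{-1}\left(\partial_X\Delta+(Ce^{-\phi C}X,z)\right).
\end{equation}
Apply $\partial_{\bar\beta}$ to (\ref{key}) and evaluate at a point where $\partial_X\phi=0$. We get
$$
X^\alpha X^\gamma\partial_\alpha h_{\gamma\bar\beta}=\kappa X^\mu h_{\mu\bar\beta},
$$
that is, $\Gamma^\mu_{\alpha\gamma}X^\alpha X^\gamma=\kappa X^\mu$. At such a point $Q(X,X)=\partial_X^2\phi-\kappa\,\partial_X\phi=0$. Since $Q$ is symmetric, $\phi$ is a cone potential.

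The map $e^{-tC/2}$ sends $\mathbb P(u^\perp)$ to $\mathbb P(u_t^\perp)$, preserves the fibres of $\pi$ and lowers $K$ by $t$. So, near $x$, the function $\phi-t$ is the restriction of $K$ to the chart $\mathbb P(u_t^\perp)$. In this chart $x$ is a point $[w]$ of $\Sigma$, and transversality to the fibre means that $c\neq0$. A vector $X\in E_w=T_xM_C$ is represented in the chart by
\begin{equation}\label{hat}
\hat X=X-c^{-1}(X,u_t)\,Cw\in u_t^\perp .
\end{equation}
Hence
$$
\partial\phi(X)=(\hat X,w)=-c^{-1}(X,u_t)=(X,w-u_t/\bar c).
$$
The vector $w-u_t/\bar c$ lies in $E_w$, which proves (\ref{radial}). At $p$ we have $t=0$ and $c=1$, so $\xi=\xi_0$.
\end{proof}

We now examine the case $\xi_0=0$. For $[w]\in\Sigma_C$ put
$$
\sigma([w])=\frac{(C^2w,w)}{(Cw,w)}.
$$
In the positive definite case, the description of the diastasis in the next Lemma is equivalent to the formula of \cite{kss}, and the expression for the scalar curvature is in \cite{dg}.

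\begin{lem}\label{vertex}
The potential $\phi_{w_0}$ is the diastasis at $p$. Up to a constant, it is the only cone potential with a non-degenerate critical point at $p$. The manifold $M_C$ is Bochner-flat, and its scalar curvature is a positive constant multiple of $\mathrm{trace}\,C-\frac{n+2}2\sigma$.
\end{lem}

\begin{proof}
In the chart $z=w_0+X$, $X\in E_{w_0}$, equation (\ref{K}) reads
$$
(X,X)-\phi\,\bigl(1+(CX,X)\bigr)+\tfrac12\phi^2\bigl(\sigma+O(|X|)\bigr)+O(\phi^3)=0,
$$
where $\sigma=\sigma([w_0])$. Thus
$$
\phi_{w_0}=(X,X)-(X,X)(CX,X)+\tfrac12\sigma\,(X,X)^2+O(|X|^5),
$$
and $p$ is a non-degenerate critical point. If we put $\bar X=0$ in (\ref{K}), we get $(e^{-\phi C}(w_0+X),w_0)=0$, whose solution is $\phi=0$. So $\phi_{w_0}$ is the diastasis.

The expansion shows that $R_{\alpha\bar\beta\gamma\bar\delta}=-\partial_\alpha\partial_{\bar\beta}\partial_\gamma\partial_{\bar\delta}\phi_{w_0}$ at $p$. Hence (\ref{bochner}) holds with $S(X,Y)=(CX,Y)-\frac12\sigma(X,Y)$. The compression of $C$ to $\mathrm{Span}\{w_0,Cw_0\}$ has trace $\sigma$, so $\mathrm{trace}_hS=\mathrm{trace}\,C-\sigma-\frac n2\sigma$.

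Finally, let $\phi$ be a cone potential with a non-degenerate critical point at $p$. Choose points $x_j\to p$ at which its radial vectors $\xi_j$ are non-null, and lifts $w_j\to w_0$. Then $u_j=w_j-\xi_j$ tends to $w_0$. For large $j$ the potentials $\phi_{u_j}$ are defined on a fixed ball around $p$, where they converge to $\phi_{w_0}$. By Propositions \ref{prolong} and \ref{existence}, the pluriharmonic function $\phi-\phi_{u_j}$ is constant near $x_j$, hence on the ball. In the limit, $\phi-\phi_{w_0}$ is constant.
\end{proof}

\textbf{Proof of Theorem \ref{main}:} Uniqueness is part of Proposition \ref{prolong}. If (a) holds, Proposition \ref{model} allows us to assume that $M=M_C$. Then (b) follows from Proposition \ref{existence}, and (d) from Proposition \ref{existence} and Lemma \ref{vertex}. Condition (b) implies (c), because the non-null vectors form a non-empty open set. Proposition \ref{converse} completes the proof. \qed

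\subsection{The family of Reeb vector fields}

By Theorem \ref{main}, the cone structures at $p$ are exactly the $\phi_u$ with $(u,u)=(\xi_0,\xi_0)\neq0$. We now compute their Reeb vector fields.

Let $u$ be any solution of (\ref{u}). By (\ref{radial}), $h(\xi,\xi)=(u_t,u_t)/|c|^2$ on the level set $\phi_u=t$. Suppose that $(u_t,u_t)\neq0$, and let $\epsilon$ be its sign. Put
$$
\nu=|(u_t,u_t)|^{-1/2}u_t,\qquad W_t=\nu^\perp .
$$
The level set is CR isomorphic to an open subset of the hyperquadric $\Sigma_t=\Sigma\cap\mathbb P(W_t)$. Decompose $C$ as
\begin{equation}\label{blocks}
C\nu=a\nu+v,\qquad Cy=By+\epsilon(y,v)\nu\quad(y\in W_t).
\end{equation}
Here $a$ is real, $B$ is a hermitian operator of $W_t$, and $v\in W_t$ is non-zero because $c\neq0$. Substituting (\ref{radial}) into (\ref{hat}), we obtain
\begin{equation}\label{xihat}
\hat\xi=w+h(\xi,\xi)\,Bw,\qquad h(\xi,\xi)=\frac{\epsilon\,(Bw,w)}{|(w,v)|^2}.
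\end{equation}
By (\ref{Vf}), the Reeb vector field $T=JV$ on this level set therefore has flow $e^{isr^2B}$.

\begin{lem}\label{quadratic}
At any point where its radial vector is non-null, the cone structure defined by $\phi_u$ is restricted if and only if $q(C)u=0$ for some monic real quadratic polynomial $q$. An equivalent condition is $Bv\in\mathbb Rv$.
\end{lem}

\begin{proof}
The flow $e^{isB}$ preserves $(Bw,w)$. By (\ref{xihat}), the derivative of $h(\xi,\xi)$ along $T$ vanishes at $[w]$ if and only if
$$
\mathrm{Im}\bigl((w,Bv)\overline{(w,v)}\bigr)=0 .
$$
The left hand side is a hermitian form of rank at most two on $W_t$, and $\dim W_t=n+1\geq3$. By Lemma \ref{null}, it vanishes on an open subset of $\Sigma_t$ if and only if it is zero. This means that $Bv\in\mathbb Rv$. By (\ref{blocks}),
$$
C^2\nu=a\,C\nu+\epsilon(v,v)\nu+Bv .
$$
So $Bv\in\mathbb Rv$ if and only if $C^2\nu$ is a real linear combination of $\nu$ and $C\nu$. As $e^{tC/2}$ commutes with $C$, this is the stated condition on $u$, and it does not depend on $t$.
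\end{proof}

The following Proposition extends the list in \cite[Section 3]{david}, which covers the restricted positive definite cones with $n\geq3$.

\begin{prop}\label{explicit}
Let $n\geq2$ and $\epsilon=\pm1$, and let $W'$ be an $(n+1)$-dimensional non-degenerate indefinite hermitian space. Let a hermitian operator $B(t)$, a non-zero vector $v(t)$ and a real function $a(t)$ satisfy
\begin{equation}\label{ode}
B'=-\epsilon\,(\cdot,v)v,\qquad v'=\tfrac12(B-a)v,\qquad a'=\epsilon\,(v,v).
\end{equation}
On the hyperquadric of $W'$, let $T_r$ be the vector field with flow $e^{isr^2B(r^2)}$. Near every point where $(Bw,w)>0$ and $(w,v)\neq0$, the family $\{T_r\}$ defines a Bochner-flat generalised K\"{a}hler cone. It is restricted if and only if $Bv\in\mathbb Rv$. Every Bochner-flat generalised K\"{a}hler cone is locally of this form.
\end{prop}

\begin{proof}
Consider the cone defined by $\phi_u$. From $u_t'=\frac12Cu_t$ we get $\nu'=\frac12v$. The equation
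\begin{equation}\label{transport}
y'=-\tfrac\epsilon2(y,v)\,\nu
\end{equation}
preserves the condition $y\in W_t$ and the hermitian products of such solutions. So it identifies all the $W_t$ with one space $W'$.

This is the identification of the level sets given by the flow of $Z$. Indeed, let $[z(t)]$ be an integral curve of $Z$ in $\mathbb P(u^\perp)$, with $\phi_u=t$, and put $w=e^{-tC/2}z$. By (\ref{xihat}), $w'\equiv\frac12(B-C)w$ modulo $w$, and by (\ref{blocks}) this is (\ref{transport}).

Under this identification, the derivative of a vector of $W_t$ is the projection onto $W_t$ of its derivative in $W$. Differentiating $v=C\nu-a\nu$ and $a=\epsilon(C\nu,\nu)$, we obtain the last two equations of (\ref{ode}). For solutions $y_1,y_2\in W_t$ of (\ref{transport}) we have
$$
(By_1,y_2)'=(Cy_1,y_2)'=-\epsilon\,(y_1,v)(v,y_2),
$$
which is the first equation. The system is autonomous, so the constant $r^2-\phi_u$ may be absorbed into $t$. By Theorem \ref{main} and Proposition \ref{model}, this covers all Bochner-flat cones.

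Conversely, take a solution of (\ref{ode}) and a point $([w_0],r)$ as in the statement, with $(Bw_0,w_0)=1$. Put $W=W'\oplus\mathbb C\nu$, with $(\nu,\nu)=\epsilon$, and define $C$ by (\ref{blocks}) from the values at $t=r^2$. The vector $u=\nu/(\nu,Cw_0)$ satisfies (\ref{u}). The cone $\phi_u$ of the Bochner-flat manifold $M_C$ gives a solution of (\ref{ode}) with the same initial values, up to a constant phase of $v$. It therefore gives the same family $B$. The criterion for being restricted is Lemma \ref{quadratic}.
\end{proof}

\section{Restricted cones and complete manifolds}\label{restricted}

In this Section $q$ always denotes a monic real quadratic polynomial. We begin by locating the critical points of the scalar curvature.

\begin{lem}\label{critical}
Let $w$ be a lift of $p\in M_C$. Then $p$ is a critical point of the scalar curvature if and only if $q(C)w=0$ for some $q$. In this case $q$ is unique, and $p$ is an isolated critical point if and only if $E_w\cap\ker q(C)=0$.
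\end{lem}

\begin{proof}
For $X\in E_w$ we have $d\sigma(X)=2\,\mathrm{Re}(X,C^2w)$. By Lemma \ref{vertex}, $p$ is critical if and only if the plane $\Pi=\mathrm{Span}\{w,Cw\}$ is $C$-invariant. The characteristic polynomial $q$ of $C|_\Pi$ is then real, since $\Pi$ is non-degenerate. It is the only monic quadratic polynomial with $q(C)w=0$. This proves the first claim.

Let $p$ be critical, so that the splitting $W=\Pi\oplus E_w$ is $C$-invariant. The point $w+X$, $X\in E_w$, of the chart $\mathbb P(w^\perp)$ has a lift proportional to $e^{-tC/2}(w+X)$ for some $t$. So it is critical if and only if $\tilde q(C)(w+X)=0$ for some monic real quadratic $\tilde q$. In view of the splitting, this means that $\tilde q=q$ and $q(C)X=0$. In this chart the critical set is thus the linear subspace $E_w\cap\ker q(C)$.
\end{proof}

\textbf{Proof of Theorem \ref{second}, (1) and (2):} We may assume that $M=M_C$, with $W$ of signature $(n+1,1)$. Let $w$ be a lift of $p$.

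(1) The diastasis $\phi_w$ has a non-degenerate minimum, equal to $0$, at $p$. Its small level sets near $p$ are compact and contain no critical point. So the flow of $Z$ identifies a punctured neighbourhood of $p$ with a product $N\times(0,r_0)$. By Proposition \ref{existence} and Lemma \ref{intrinsic}, this is a generalised K\"{a}hler cone.

For $u=w$ and small $t>0$ we have
$$
(u_t,u_t)=(e^{tC}w,w)=t+O(t^2)>0 .
$$
Hence $W_t$ has signature $(n,1)$, and $\Sigma_t$ is the standard CR sphere $S^{2n-1}$. The level set $\phi_w=t$ is compact and open in $\Sigma_t$, so it is all of $\Sigma_t$. The last claim follows from Lemmas \ref{quadratic} and \ref{critical}.

(2) By Theorem \ref{main} and Lemma \ref{quadratic}, there is a restricted cone structure at $p$ if and only if
\begin{equation}\label{search}
q(C)(w-\xi)=0\quad\text{for some }q\text{ and some }0\neq\xi\in E_w .
\end{equation}
Suppose that $p$ is critical. The invariant splitting $W=\Pi\oplus E_w$ turns (\ref{search}) into $q(C)w=0$ and $q(C)\xi=0$. By Lemma \ref{critical}, there is a solution if and only if $p$ is not isolated.

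Suppose now that $p$ is not critical. Then $L=\mathrm{Span}\{C^jw:j\geq0\}$ has dimension at least three. It contains a plane of signature $(1,1)$, so $L^\perp$ is positive definite and $L$ is non-degenerate. The characteristic polynomial of $C|_L$ is therefore real, and it has a real quadratic factor $q$. As $C|_L$ is cyclic, $U=L\cap\ker q(C)$ has dimension two.

The linear map $u\mapsto((u,w),(u,Cw))$ is injective on $U$. Indeed, if $u$ and $Cu$ are orthogonal to $w$, then so is every $C^ju$, and $u\in L\cap L^\perp=0$. Hence some $u\in U$ has $(u,w)=0$ and $(u,Cw)=1$. The vector $\xi=w-u\in E_w$ is non-zero, because $q(C)w\neq0$. It solves (\ref{search}). \qed

\begin{rem}{\rm
If $w$ is a cyclic vector of $C$, the last argument shows that the restricted cone structures at $p$ correspond bijectively to the monic real quadratic divisors of the characteristic polynomial of $C$. There are then at most $\binom{n+2}{2}$ of them, in a family of cone structures of real dimension $2n$.}
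\end{rem}

\textbf{Proof of Theorem \ref{second}, (3):} We first place Bryant's metrics in our setting. Let $W=\mathbb C^2\oplus\mathbb C^n$, let the square norm of $(x,y,z)$ be $|z|^2-2\,\mathrm{Re}(x\bar y)$, and put
\begin{equation}\label{bryantC}
C(x,y,z)=(0,-x,k_1z_1,\dots,k_nz_n),\qquad u=w_0=(1,0,0).
\end{equation}
On the vectors $(1,0,z)\in u^\perp$, equation (\ref{K}) is (\ref{bryanteq}). Moreover
$$
\Delta=1+\sum_jk_je^{-k_j\phi_k}|z_j|^2
$$
never vanishes, so the computations of Section \ref{flat} are valid on all of $\mathbb C^n$. Thus $\phi_k$ is a cone potential on $\mathbb C^n$, equal near $0$ to the diastasis at $0$. By Lemma \ref{critical}, a point $\zeta$ is critical for the scalar curvature if and only if some $q(C)$ annihilates $(1,0,\zeta)$. The first two components force $q(C)=C^2$, so the condition is
\begin{equation}\label{critset}
k_j\zeta_j=0\quad\text{for all }j.
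\end{equation}

Suppose that $M$ is contractible and $p$ is critical. By Bryant's classification there are two cases. The complex hyperbolic space is homogeneous, so we may take $p$ to be the centre of the ball. The diastasis is then a multiple of $-\log(1-|z|^2)$, which is a cone potential by $U(n)$-invariance. In $(\mathbb C^n,g_k)$, let $p=\zeta$ satisfy (\ref{critset}). Put
$$
b(z)=\sum_jz_j\bar\zeta_j+\tfrac12|\zeta|^2,\qquad \Psi(z)_j=e^{k_jb(z)}z_j+\zeta_j .
$$
The function $b$ involves only the coordinates with $k_j=0$, so $\Psi$ is a biholomorphism. Substitution in (\ref{bryanteq}) gives $\phi_k\circ\Psi=\phi_k+2\,\mathrm{Re}\,b$. So $\Psi$ is an isometry which sends $0$ to $\zeta$, and we may assume that $p=0$. In both cases the diastasis extends to a proper cone potential on $M$ whose only critical point is $p$. By Lemma \ref{intrinsic}, $M\setminus\{p\}$ is a cone over $S^{2n-1}$.

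Conversely, suppose that the cone fills $M\setminus\{p\}$. Then $M$ retracts along the rays onto a small ball, so it is contractible. If $M$ is complex hyperbolic, every point is critical. So let $M=(\mathbb C^n,g_k)$ and $p=\zeta$. The function $\phi_k-r^2$ is pluriharmonic on $\mathbb C^n$. By (\ref{diastasis}), the germ $\beta(z)=\phi_k(z,\bar\zeta)$ extends to an entire function. By (\ref{bryanteq}) and analytic continuation, it satisfies
$$
\beta=\sum_je^{-k_j\beta}z_j\bar\zeta_j
$$
everywhere. On the $z_j$-axis this reads $\beta e^{k_j\beta}=z_j\bar\zeta_j$. If $\zeta_j\neq0$, then $\beta$ is an injective entire function of $z_j$, hence affine, and the equation forces $k_j=0$. Thus (\ref{critset}) holds. \qed\\

In indefinite signature, the existence of restricted cones depends on $C$.

\begin{prop}\label{indefinite}
Let $M_C$ have any signature. Suppose that some $\ker q(C)$ contains a non-null vector which is not an eigenvector of $C$. Then restricted cone structures exist at all points of a dense open subset of $M_C$. Otherwise they exist at no point.
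\end{prop}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{quadratic}, a restricted cone structure gives a non-null vector $u\in\ker q(C)$ satisfying (\ref{u}). Such a vector is not an eigenvector. This proves the second claim.

Let now $u_*\in\ker q(C)$ be non-null and not an eigenvector, and let $U=\mathrm{Span}\{u_*,Cu_*\}$. The map
$$
w\mapsto u(w)=(Cu_*,w)u_*-(u_*,w)Cu_*
$$
is an antilinear surjection $W\to U$, and $(u(w),w)=0$. The plane $U$ is not totally isotropic and contains at most two eigenlines. So the vectors $w$ for which $u(w)$ is null or lies on an eigenline are the zeros of at most three non-zero hermitian forms of rank at most two. By Lemma \ref{null}, the remaining null vectors form a dense open subset of the null cone.

For a lift $w$ in this subset we have $(u(w),Cw)\neq0$; otherwise $w$ would be orthogonal to $U$ and $u(w)$ would vanish. A multiple of $u(w)$ then satisfies (\ref{u}), with $w_0=w$, and defines a restricted cone structure.
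\end{proof}

\section{Examples}

We close with examples which illustrate the results and show that the exceptions in them do occur.\\

(i) {\it Flat space.} Take $k=0$ in (\ref{bryantC}). Then $C^2=0$, so every cone structure is restricted. The cone potentials are the functions $|z-\zeta|^2$, and by Theorem \ref{main} there are no others.\\

(ii) {\it Points which lie in no restricted cone.} Take all $k_j>0$. By (\ref{critset}), the origin is the only critical point of the scalar curvature of $g_k$. By Theorem \ref{second}, no neighbourhood of the origin is isomorphic to an open subset of a restricted cone. So Theorem 1 of \cite{david} cannot be read as a statement about every point, in any dimension. The unrestricted cone structure at the origin with radial vector $\xi\neq0$ is given by $u=(1,0,-\xi)$. In the chart $\mathbb P(u^\perp)$, its potential solves
$$
\phi=\sum_je^{-k_j\phi}|z_j|^2+2\,\mathrm{Re}\sum_jz_j\bar\xi_j .
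$$

(iii) {\it David's families.} In Proposition \ref{explicit}, let $W'$ have signature $(n,1)$, let $\epsilon=1$, and suppose that $(B-a)v=\mu v$ with $\mu$ real. Then $v'=\frac12\mu v$ and $\mu'=-2(v,v)$, so $\mu''=\mu\mu'$. This is the equation found in \cite{david}. Her first family corresponds to $v$ timelike, the second to $v$ spacelike, and the last two to $v$ null. The same list is therefore complete for restricted cones when $n=2$.\\

(iv) {\it Self-dual K\"{a}hler surfaces.} Let $n=2$ and let $g$ be positive definite. Choose $X$ spanning $Y^\perp$ and depending antilinearly on $Y$. Then $R(X,\bar Y,X,\bar Y)$ is a binary quartic in $\bar Y$, and its zero set is invariant under passing from a line to its orthogonal line. Suppose that there are three cone structures at $p$ whose radial vectors span pairwise distinct, non-orthogonal complex lines. By (\ref{obstruction}), the quartic has six zeros at each point near $p$, so it vanishes. By Lemma \ref{criterion}, the surface is self-dual near $p$.\\

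(v) {\it Indefinite metrics with no restricted cone.} Let $W$ have a basis $e_1,\dots,e_{n+2}$ with $(e_i,e_j)=1$ if $i+j=n+3$ and $(e_i,e_j)=0$ otherwise. Put $Ce_1=0$ and $Ce_j=e_{j-1}$ for $j\geq2$. The operator $C$ is hermitian. The vector $w=e_2+e_{n+2}$ is null and has $(Cw,w)=2$, so $M_C$ is non-empty. Every $\ker q(C)$ lies in $\mathrm{Span}\{e_1,e_2\}$, which is totally isotropic for $n\geq2$. By Proposition \ref{indefinite}, the Bochner-flat manifold $M_C$ has no restricted cone structure at any point. By Theorem \ref{main}, it has an unrestricted one for every non-null tangent vector.

\end{document}
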